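# Vortices along a wall, asymptotic velocities, and chaotic exchanges

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that three identical point vortices in a half-plane need not have asymptotic velocities: they can travel together forever with a mean speed that does not converge. This answers in the negative a question of Iftimie, Lopes Filho and Nussenzveig Lopes (2003) on the uniqueness of the asymptotic velocity density. The example survives small changes of the circulations and extends to any larger number of vortices. We also prove that three vortices of arbitrary positive circulations either scatter with definite velocities or stay within distance $o(t)$ of each other. Finally, we show that for three identical vortices the asymptotic velocities exist for almost every initial configuration.

**Contents**

1. Introduction
2. Point vortices in the half-plane
3. Vortex triples without a velocity
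4. Scattering of three vortices
5. Typical motion of three identical vortices

## 1. Introduction

In this paper we study how point vortices of one sign drift along a straight wall over infinite time. One vortex slides along the wall at a constant speed. Two vortices either pass each other once or leapfrog periodically. In these cases every vortex has an *asymptotic velocity*, the limit of its abscissa divided by time. We show that this can fail for three vortices.

The problem comes from the work of Iftimie, Lopes Filho and Nussenzveig Lopes [9] on nonnegative vorticity in the half-plane. They proved that if the vorticity has a unique large-time limit at the scale $x\sim t$, then this limit, the *asymptotic velocity density*, is an at most countable sum of Dirac masses. Their paper ends by proposing to prove the uniqueness for point vortices, and reports that the case of three vortices had resisted their attempts. Uniqueness is known for vortices that start far apart, with the faster ones in front; see [9] for two vortices and [1] for any number.

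Our example is a tight triple far from the wall. It can spin as a nearly rigid row, or its middle vortex can trade places with an outer one. Suitably timed exchanges leave the triple slightly behind the position it would have reached by spinning. We compute this *delay* and show that exchanges can be performed or skipped at will. Long runs of each kind make the mean speed oscillate.

We then show that such behavior is exceptional. For three identical vortices the answer is thus complete: uniqueness holds for almost every solution, but not for every solution. The corresponding question for bounded vorticity is not settled here.

The plan of the paper is the following.

In Section 2 we recall the equations and describe the motion of two vortices.

In Section 3 we construct solutions without asymptotic velocities, for every $N\ge3$ (Theorem 3.1).

In Section 4 we treat three vortices of arbitrary positive circulations, and prove that the velocities can fail to exist only if all three stay within distance $o(t)$ (Theorem 4.1).

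In Section 5 we prove almost sure existence for three identical vortices (Theorem 5.1).

## 2. Point vortices in the half-plane

### 2.1. Definition of asymptotic velocities

Consider $N$ vortices at points $z_j=x_j+iy_j$ with $y_j>0$, carrying circulations $2\pi\gamma_j>0$. They move according to

$$
\gamma_j\dot x_j=\frac{\partial K}{\partial y_j},\qquad \gamma_j\dot y_j=-\frac{\partial K}{\partial x_j},\tag{2.1}
$$

where

$$
K=\sum_j\frac{\gamma_j^2}{2}\log 2y_j+\sum_{j<k}\gamma_j\gamma_kU_{jk},\qquad
U_{jk}=\log\frac{|z_j-\bar z_k|}{|z_j-z_k|}=\frac12\log\Big(1+\frac{4y_jy_k}{|z_j-z_k|^2}\Big).\tag{2.2}
$$

The energy $K$ and the momentum $P=\sum\gamma_jy_j$ are conserved, so the heights are bounded above. A lone vortex has speed $\gamma_j/(2y_j)$. Differentiating (2.2) gives

$$
\sum_j\gamma_j\dot x_j=\sum_{j,k}\frac{\gamma_j\gamma_k(y_j+y_k)}{|z_j-\bar z_k|^2},\qquad
\dot y_j=\sum_{k\ne j}\frac{4\gamma_ky_jy_k(x_j-x_k)}{|z_j-z_k|^2|z_j-\bar z_k|^2}.\tag{2.3}
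$$

At a large distance $d$, one vortex induces on another a velocity $O(d^{-2})$, whose vertical component is $O(d^{-3})$.

**Definition 2.1.** The *asymptotic velocity* of the $j$-th vortex is $\lim_{t\to+\infty}x_j(t)/t$, if this limit exists. An *asymptotic velocity density* is a weak limit point, as $t\to+\infty$, of the rescaled vorticity $\sum_j2\pi\gamma_j\,\delta_{z_j(t)/t}$.

If all asymptotic velocities exist, then the density is unique.

### 2.2. Two vortices: passing and leapfrogging

Let $N=2$ and fix $P$. In the variables $x=x_1-x_2$ and $y=y_1\in(0,P/\gamma_1)$ the equations read $\gamma_1\dot x=\partial_yK$ and $\gamma_1\dot y=-\partial_xK$. We add the lines $x=\pm\infty$, which consist of fixed points. On them $K$ equals the strictly concave function
$$K_\infty(y)=\tfrac12\gamma_1^2\log2y_1+\tfrac12\gamma_2^2\log 2y_2.$$
Its maximum $K_*$ is attained where the free speeds $\gamma_j/(2y_j)$ coincide.

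**Proposition 2.2.** *The level set $\{K=k\}$ has the following form.*

1. *If $k>K_*$, it is one periodic orbit.*
2. *If $k<K_*$, it has two components, one for each root $y$ of $K_\infty(y)=k$. Each consists of the points $(\pm\infty,y)$ and one orbit joining them. The free speeds at $y$ differ, and the faster vortex ends up in front.*
3. *If $k=K_*$, it consists of two such orbits with common endpoints, at which the free speeds coincide.*

*In particular, both asymptotic velocities exist and depend only on the component of the level set. They equal the means of $\dot x_1$ and $\dot x_2$ with respect to any invariant probability measure on that component.*

*Proof.* The function $U_{12}$ is positive, even in $x$, strictly decreasing in $|x|$, and zero at $x=\pm\infty$. For $x=0$ and $y_1<y_2$ we have
$$
\dot x_1=\frac{\gamma_1}{2y_1}+\frac{\gamma_2}{y_2-y_1}+\frac{\gamma_2}{y_1+y_2}>\frac{\gamma_2}{2y_2}>\frac{\gamma_2}{2y_2}-\frac{\gamma_1}{y_2-y_1}+\frac{\gamma_1}{y_1+y_2}=\dot x_2 .
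$$
Symmetrically, $\dot x_1<\dot x_2$ for $x=0$ and $y_1>y_2$. Hence $K$ has no critical points with finite $x$. Moreover, $K(0,y)$ increases from $-\infty$ to $+\infty$ and then decreases to $-\infty$.

Thus $\{y:K(0,y)\ge k\}$ is a closed interval, and it contains $\{K_\infty\ge k\}$ in its interior. Over the part of this interval where $K_\infty<k$, the level set is a double graph $|x|=w(y)$. The function $w$ vanishes at the ends of the interval and tends to infinity at the roots of $K_\infty=k$. This gives the three cases. In the last two, invariant probability measures are carried by the endpoints, and both endpoints have the same heights. ∎

**Remark 2.3.** This picture is classical for identical vortices [12]. For the use of energy and momentum to determine the outcome of an encounter near a wall, and for the passing rule with unequal circulations, see [6, §4].

## 3. Vortex triples without a velocity

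**Theorem 3.1.** *Let $N\ge3$. Suppose that $\gamma_1,\gamma_2,\gamma_3$ are sufficiently close to $1$, and let $\gamma_4,\dots,\gamma_N>0$ be arbitrary. Then (2.1) has a solution on $[0,\infty)$ in which the first three vortices stay at bounded distance from each other and*
$$
\liminf_{t\to\infty}\frac{x_1(t)}t<\limsup_{t\to\infty}\frac{x_1(t)}t .
$$
*This solution has a continuum of asymptotic velocity densities.*

Until §3.4 we take $N=3$ and $\gamma_j=1$.

### 3.1. A tight triple far from the wall

Let $\zeta=e^{2\pi i/3}$ and write
$$
z_j=X+iY+w_j,\qquad w_j=a\zeta^j+b\zeta^{-j},\qquad a,b\in\mathbb C .
$$
The height $Y=P/3$ is constant. Put $\varepsilon=1/(2Y)$ and regard it as small. We have
$$\sum w_j=0,\qquad \sum w_j^2=6ab,\qquad \prod_{j<k}|w_j-w_k|=3\sqrt3\,|a^3-b^3|.$$
The Hamiltonian is $K=-\sum_{j<k}\log|z_j-z_k|+\frac12\sum_{j,k}\log|z_j-\bar z_k|$, and
$$\log|z_j-\bar z_k|=\log2Y+\operatorname{Re}\log\big(1-i\varepsilon(w_j-\bar w_k)\big).$$
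Expanding in $\varepsilon$, we obtain

$$
K=\tfrac92\log2Y-\log3\sqrt3+K_0+9\varepsilon^2\operatorname{Re}(ab)+O(\varepsilon^3),\qquad K_0=-\log|a^3-b^3|.\tag{3.1}
$$

The remainder is analytic in $(a,\bar a,b,\bar b,\varepsilon)$, so it may be differentiated. The equations of motion are $3\dot a=-2i\,\partial_{\bar a}K$, $3\dot b=-2i\,\partial_{\bar b}K$, and

$$
\dot X=\tfrac13\,\partial_YK=3\varepsilon-12\varepsilon^3\operatorname{Re}(ab)+O(\varepsilon^4).\tag{3.2}
$$

Note that the same function $\operatorname{Re}(ab)$ gives the leading correction to both the energy and the speed.

Now set $a=\sqrt{\rho+u}\,e^{i(\varphi+\psi)/2}$ and $b=\sqrt{\rho-u}\,e^{i(\varphi-\psi)/2}$. Then $ab=\sqrt{\rho^2-u^2}\,e^{i\varphi}$ and

$$
\dot\rho=\tfrac23\partial_\varphi K,\quad \dot\varphi=-\tfrac23\partial_\rho K,\quad \dot u=\tfrac23\partial_\psi K,\quad\dot\psi=-\tfrac23\partial_uK,\tag{3.3}
$$

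$$
e^{-2K_0}=2\rho^3+6\rho u^2-2(\rho^2-u^2)^{3/2}\cos3\psi .
$$

The system is $4\pi$-periodic in $\varphi$. The involution $\iota(u,\psi)=(-u,-\psi)$ relabels the first two vortices, so it is an exact symmetry that preserves $X$.

### 3.2. The exchange orbit

For $\varepsilon=0$ we have the integrable problem of three vortices in the plane [2], and $\rho$ is conserved. Take $\rho=1$ and $K_0=-\log2$. The points $p_\pm=(0,\pm\pi/3)$ of the $(u,\psi)$-plane describe a rotating row of three equally spaced vortices.

**Lemma 3.2.** *The points $p_\pm$ are hyperbolic equilibria, at which $|ab|=\dot\varphi=1$. There is an orbit from $p_-$ to $p_+$ along which $\dot\varphi>1/8$ and, after normalizing $\varphi(0)=0$,*

$$
ab=q(t):=e^{it}\,\frac{\cosh\big(\frac{\sqrt3}2t-\frac{i\pi}4\big)}{\cosh\big(\frac{\sqrt3}2t-\frac{i\pi}{12}\big)} .\tag{3.4}
$$

*Proof.* Near $p_\pm$ we have $e^{-2K_0}=4+3u^2-9(\psi\mp\pi/3)^2+\dots$, which proves hyperbolicity. The level set is given by
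$$\cos3\psi=\frac{3u^2-1}{(1-u^2)^{3/2}},$$
whose right side increases with $u>0$. So its part with $u>0$ and $|\psi|<\pi/3$ is an arc joining $p_-$ to $p_+$. On the level set, (3.3) gives
$$
\dot u=-\tfrac12(1-u^2)^{3/2}\sin3\psi,\qquad \dot\varphi=\tfrac12\big(1+u^2-\sqrt{1-u^2}\cos3\psi\big).
$$
In particular the arc is traversed from $p_-$ to $p_+$. Eliminate $\psi$ and put $\sigma=u^{-2}$. Then
$$
\dot\sigma^2=3(\sigma-1)^2-4,\qquad \dot\varphi=1+\frac1{2\sigma}-\frac1{\sigma-1},\qquad |ab|^2=\frac{\sigma-1}{\sigma}.
$$
Hence $\sigma=1+\frac2{\sqrt3}\cosh\sqrt3t$, and $\dot\varphi>1-\sqrt3/2>1/8$. To check (3.4), use the identities
$$
2\Big|\cosh\frac{\tau-i\beta}2\Big|^2=\cosh\tau+\cos\beta,\qquad \operatorname{Im}\tanh\frac{\tau-i\beta}2=-\frac{\sin\beta}{\cosh\tau+\cos\beta}
$$
with $\tau=\sqrt3t$ and $\beta=\pi/2,\ \pi/6$. They show that $|q|^2=(\sigma-1)/\sigma$ and that $\arg q$ has derivative $\dot\varphi$. Finally, $q(0)>0$. ∎

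Differentiating (3.4) gives $q+i\dot q=\frac{\sqrt3}4e^{it}\cosh^{-2}\big(\frac{\sqrt3}2t-\frac{i\pi}{12}\big)$. Shift the contour by $i\pi/(6\sqrt3)$, which crosses no pole, and use $\int e^{iks}\cosh^{-2}s\,ds=\pi k/\sinh(\pi k/2)$. The result is

$$
A:=\int_{-\infty}^\infty(q+i\dot q)\,dt=\frac{\pi\,e^{-\pi/(6\sqrt3)}}{\sqrt3\,\sinh(\pi/\sqrt3)}>0.\tag{3.5}
$$

### 3.3. Splitting and delay

Let $\varepsilon>0$ be small, and fix the energy by $K=\frac92\log2Y-\log3\sqrt3-\log2$. Near the exchange orbit and its image under $\iota$ we have $\dot\varphi>0$, that is, $\partial_\rho K<0$. So we can solve the energy relation for $\rho=R(u,\psi,\varphi)$ and use $\varphi$ as time:

$$
\frac{du}{d\varphi}=\partial_\psi R,\quad\frac{d\psi}{d\varphi}=-\partial_uR,\qquad R=R_0(u,\psi)+\varepsilon^2R_1+O(\varepsilon^3),\quad R_1=\frac{6\operatorname{Re}(ab)}{\dot\varphi}.\tag{3.6}
$$

Here $R_1$ is evaluated for the unperturbed system, at $\rho=R_0$. In particular $R_1(p_\pm,\varphi)=6\cos\varphi$.

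The points $p_\pm$ continue to hyperbolic $4\pi$-periodic solutions $p_\pm^\varepsilon(\varphi)=p_\pm+O(\varepsilon^2)$, which are interchanged by $\iota$. Let $\bar v$ be the mean of $\dot X$ along them. By (3.2), $\bar v=3\varepsilon+O(\varepsilon^4)$.

Let $F$ be the map of the $(u,\psi)$-plane given by (3.6) from $\varphi=0$ to $\varphi=4\pi$. Let $g(p)$ be the increment of $X-\bar vt$ along this passage when it starts at $p$. Then $F$ commutes with $\iota$, we have $g\circ\iota=g$, and $g$ vanishes at the fixed points $o_\pm=p^\varepsilon_\pm(0)$.

**Proposition 3.3.** *For small $\varepsilon>0$ the map $F$ has a transverse heteroclinic orbit $(h_m)_{m\in\mathbb Z}$ from $o_-$ to $o_+$, with nonzero delay*
$$
\Delta:=\sum_{m\in\mathbb Z}g(h_m)=-12\varepsilon^3\big(A+o(1)\big).
$$

*Proof.* Let $p^0(\varphi)$ be the exchange orbit parametrized by $\varphi$, and set
$$
\mathcal L(\theta)=\int_{-\infty}^{\infty}\big[R_1(p^0(\varphi-\theta),\varphi)-6\cos\varphi\big]\,d\varphi .
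$$
Up to sign, $\mathcal L'$ is the Melnikov function $\int\{R_0,R_1\}(p^0(\varphi-\theta),\varphi)\,d\varphi$.

We use Melnikov's theorem in the following form (see [8, §4.5] and [13]; our orbit is homoclinic modulo $\iota$). *If $\theta_0$ is a simple zero of the Melnikov function, then for small $\varepsilon>0$ the unstable manifold of $p_-^\varepsilon$ meets the stable manifold of $p_+^\varepsilon$ transversally along a solution $p^\varepsilon(\varphi)$. As $\varepsilon\to0$, this solution tends to $p^0(\varphi-\theta_0)$ uniformly on $\mathbb R$.*

Return to the time $t$ of Lemma 3.2. Since $q-e^{i\varphi(t)}\to0$ as $t\to\pm\infty$, formula (3.5) gives
$$
\mathcal L(\theta)=6\operatorname{Re}\Big[e^{i\theta}\int\Big(q+i\frac d{dt}e^{i\varphi(t)}\Big)dt\Big]=6\operatorname{Re}\Big[e^{i\theta}\int(q+i\dot q)\,dt\Big]=6A\cos\theta .
$$
So the theorem applies with $\theta_0=0$. We put $h_m=p^\varepsilon(4\pi m)$.

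It remains to compute the delay. By (3.2) and (3.6),
$$
f:=\frac{d(X-\bar vt)}{d\varphi}=-2\varepsilon^3\big(R_1+O(\varepsilon)\big),
$$
where the remainder is estimated in the $C^1$ norm. The function $f$ takes the same values along the two periodic solutions, and its integral over their period is zero. Therefore
$$
\Delta=\int_{-\infty}^\infty\big[f(p^\varepsilon(\varphi),\varphi)-f(p^\varepsilon_\pm(\varphi),\varphi)\big]\,d\varphi .
$$
For $\pm\varphi$ larger than a constant independent of $\varepsilon$, the solution $p^\varepsilon$ lies in the local stable or unstable manifold of $p_\pm^\varepsilon$. Hence it approaches $p^\varepsilon_\pm$ exponentially, uniformly in $\varepsilon$. By dominated convergence, $-\Delta/(2\varepsilon^3)\to\mathcal L(0)=6A$. ∎

**Remark 3.4.** Melnikov's method was applied to four vortices in the plane in [11], and nonintegrability of three vortices in the half-plane is the subject of [15]. Time averages over a horseshoe diverge along some orbits as soon as two periodic orbits have different means [3, 14]. Chaos alone does not guarantee this for the speed, which is why we need $\Delta\ne0$. That a Melnikov potential also governs the shift along a homoclinic orbit is familiar from the theory of scattering maps [4].

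### 3.4. Oscillation of the mean speed

*Proof of Theorem 3.1.* Fix $\varepsilon$ as in Proposition 3.3, so small that $\dot X<1/4$ in the region considered.

**Step 1** (an itinerary). By transversality, the compact invariant set $\Lambda=\{o_\pm\}\cup\{h_m\}\cup\{\iota h_m\}$ is hyperbolic for $F$. Choose $\lambda<1$ such that $|h_{\pm m}-o_\pm|=O(\lambda^m)$ as $m\to+\infty$. For a large integer $n$, consider two blocks of $4n$ points:
$$
\textit{rest: }\ o_-,\dots,o_-;\qquad\quad\textit{exchange: }\ h_{-n},\dots,h_{n-1},\ \iota h_{-n},\dots,\iota h_{n-1}.
$$
The sum of $g$ is $0$ over the first block and $2\Delta+O(\lambda^n)$ over the second. Form a sequence $(e_m)_{m\ge0}$ from alternating runs of the two kinds, the $k$-th run consisting of $k!$ blocks. Then $|F(e_m)-e_{m+1}|=O(\lambda^n)$.

Over $\Lambda$ there is a continuous splitting into stable and unstable lines. There is also a continuous norm in which $DF$ uniformly contracts the former and uniformly expands the latter [10, §6.4]. Unit vectors of these lines define affine coordinates $(s^-,s^+)$ centered at $e_m$. Put $\eta=\lambda^{n/2}$ and let $Q_m=\{|s^-|,|s^+|\le\eta\}$.

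The jumps $O(\lambda^n)$, the nonlinear terms of $F$, and the changes of frame at the jumps all contribute errors $o(\eta)$ on $Q_m$. So for large $n$ there is $c>0$ such that, in the coordinates centered at $e_{m+1}$:

- $F(Q_m)\subset\{|s^-|\le(1-c)\eta\}$;
- $F$ maps one of the sides $s^+=\pm\eta$ of $Q_m$ into $\{s^+\ge(1+c)\eta\}$, and the other into $\{s^+\le-(1+c)\eta\}$.

**Step 2** (other circulations and other vortices). Now allow $\gamma_1,\gamma_2,\gamma_3$ to differ slightly from $1$, keeping the same variables $X,Y,a,b$. Let $K'$ and $P'$ be the energy and momentum of the triple alone. Near the orbits under consideration, $(u,\psi,\varphi,K',P')$ are coordinates on configurations of the triple modulo translation.

Let $\kappa>0$. By continuous dependence there is $\kappa'>0$ with the following property. Suppose that the three circulations and $(K',P')$ are within $\kappa'$ of their reference values, and that the other vortices induce velocities smaller than $\kappa'$. Then a triple in $Q_m$ at $\varphi=4\pi m$ reaches $\varphi=4\pi(m+1)$ transversally. Its new position, the duration of the passage and the increment of $X-\bar vt$ are within $\kappa$ of their values in §3.3.

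Start the triple at $X=\varphi=0$ with the reference values of $(K',P')$. For $j\ge4$, place the $j$-th vortex at $x_j=(j-3)\ell$, at the height where its free speed is $j-3$. Here $\ell$ is large.

Suppose that up to some time the triple has $\dot X<1/2$ and follows the itinerary, and each other vortex has speed within $1/4$ of $j-3$. Then the distances between these $N-2$ groups are at least $\ell+t/4-O(1)$. The induced velocities are therefore $O((\ell+t)^{-2})$, and $K'$, $P'$, $y_4,\dots,y_N$ change by $O(1/\ell)$ in total. For large $\ell$ these bounds improve the assumptions on the speeds. So the hypotheses of the preceding paragraph hold as long as the triple visits $Q_0,Q_1,\dots$ in order, and also during the next passage.

**Step 3** (shooting). Choose $\kappa$ so small that it changes the coordinates $s^\pm$ by less than $c\eta$. Let the initial point of the triple range over the segment $s^-=0$ of $Q_0$.

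Suppose that a closed interval of initial points gives solutions that visit $Q_0,\dots,Q_m$, and that their positions in $Q_m$ form a path joining the sides $s^+=\pm\eta$. By Steps 1 and 2, their next positions form a path in $\{|s^-|\le\eta\}$ whose ends lie beyond the opposite sides $s^+=\pm\eta$ of $Q_{m+1}$. A closed subinterval therefore has the same property for $m+1$. A point common to these nested intervals gives a solution that visits every $Q_m$.

**Step 4** (the mean speed). Along this solution, the increment of $X-\bar vt$ over a block differs from $0$ or $2\Delta$, according to its kind, by at most $\beta=O(n\eta+n\kappa)$. We can make $\beta$ as small as we wish by choosing first $n$ and then $\kappa$. Each block lasts between $n\tau_-$ and $n\tau_+$, where $\tau_\pm>0$ do not depend on $n$.

Each run is much longer than all earlier runs together. Looking at the ends of the runs, we get
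$$
\liminf_{t\to\infty}\Big|\frac{X}{t}-\bar v\Big|\le\frac{\beta}{n\tau_-},\qquad \limsup_{t\to\infty}\Big|\frac Xt-\bar v\Big|\ge\frac{2|\Delta|-\beta}{n\tau_+}.
$$
For small $\beta$ the second bound exceeds the first. So the limit points of $X/t$ fill a nontrivial interval, and $x_j-X$ is bounded for $j\le3$. The heights of the other vortices converge, so these vortices have asymptotic velocities. Each point of the interval thus gives a different density. ∎

## 4. Scattering of three vortices

In this section $N=3$ and the circulations are arbitrary positive numbers.

**Theorem 4.1.** *Every solution satisfies exactly one of the following:*

(a) *the three asymptotic velocities exist and are not all equal;*

(b) $\max_{j,k}|z_j-z_k|=o(t)$ *as* $t\to\infty$.

In particular, if the asymptotic velocity density is not unique, then each density is a single Dirac mass.

### 4.1. Distance to the wall

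Vortices of one sign do not reach the wall in finite time [5]. We need a bound that is uniform in time.

**Lemma 4.2.** *Along every solution, the heights and the mutual distances are bounded below by a positive constant. In particular, the solution is global and its velocities are bounded.*

*Proof.* Consider configurations with the given $K$ and $P$ whose lowest height is less than $\eta$. As $\eta\to0$, the first sum in (2.2) tends to $-\infty$. Hence, uniformly, some pair satisfies $|z_j-z_k|=o(\sqrt{y_jy_k})$. The highest vortex has height at least $2h:=P/\sum\gamma_j$.

So for small $\eta$ the vortices split into a low group $I$, with heights below $2\eta$, and a high group $J$, with heights above $h$. One group is the tight pair and the other is a single vortex. The splitting cannot change while the lowest height stays below $\eta$.

Let $P_I=\sum_{j\in I}\gamma_jy_j$, and let $\xi$ be the abscissa of the center of vorticity of $I$ minus that of $J$. Apply the first formula in (2.3) to each group. The self-induced speed of $I$ is at least a constant times $1/P_I$. That of $J$ is bounded, and so is the interaction between the groups. Thus $\dot\xi\ge c/P_I$ for small $\eta$.

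The internal contributions to $\dot P_I$ cancel, so the second formula in (2.3) gives $|\dot P_I|\le CP_I(1+|\xi|)^{-3}$. Therefore
$$
\Big|\frac{d}{d\xi}\frac1{P_I}\Big|\le\frac{C}{c\,(1+|\xi|)^{3}} .
$$
It follows that $1/P_I$ changes by a bounded amount during any stay in this region. A stay begins either at the initial time or when the lowest height equals $\eta$. The heights in $I$ are comparable to $P_I$, so they are bounded below. Conservation of $K$ now bounds every $U_{jk}$ from above, which bounds the distances from below. ∎

### 4.2. States at infinity

Describe a state by the heights and the differences $x_{jk}=x_j-x_k$, and allow the differences to take the values $\pm\infty$. In the variables $y_j$ and $\arctan x_{jk}$, the equations and the functions $K$, $P$, $\dot x_j$ extend smoothly to infinite values.

By Lemma 4.2, a solution has a compact, connected, invariant $\omega$-limit set $\Omega$. We call the weak limit points of its time averages *limit measures*. They are invariant probability measures on $\Omega$.

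At a state $p$ at infinity, some vortex, say the third, is infinitely far to one side of the other two. If all distances are infinite, there are two choices of this far vortex. Along the orbit of $p$ the height $y_3$ is constant, and the other two vortices obey the equations of §2.2. So each $\dot x_j$ has a time average $v_j(p)$.

Consider the states that have the same $K$, $P$ and $y_3$ as $p$, with the third vortex at infinity on the same side. They form a level set as in Proposition 2.2. Let $C(p)$ be its component containing $p$. Every invariant probability measure on $C(p)$ gives $\dot x_j$ the mean $v_j(p)$.

**Definition 4.3.** A state at infinity is *escaping* if a far vortex is on the right and faster than both others, or on the left and slower than both others, as measured by the $v_j$. It is *balanced* if $v_1=v_2=v_3$.

### 4.3. Escape or slow spreading

Theorem 4.1 follows from the next two lemmas.

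**Lemma 4.4.** *If $\Omega$ contains an escaping state, then* (a) *holds.*

*Proof.* Suppose that at $p\in\Omega$ the third vortex is on the right, with $v_3(p)-v_j(p)\ge3c>0$ for $j=1,2$. The other case is symmetric. There is $T>0$ such that
$$
\int_0^T(\dot x_3-\dot x_j)\,dt>2cT,\qquad j=1,2,
$$
along every orbit in $C(p)$. Otherwise, time averages over longer and longer orbit segments would produce an invariant measure on $C(p)$ with a mean at most $2c$.

The inequality persists for orbits starting in a neighborhood $\mathcal U$ of $C(p)$. If the level set has a second component, we also choose a neighborhood $\mathcal U'$ of it disjoint from $\mathcal U$. By compactness there is $\ell$ such that our solution lies in $\mathcal U\cup\mathcal U'$ whenever

$$
x_{31},x_{32}\ge\ell,\qquad|y_3-y_3(p)|\le1/\ell .\tag{4.1}
$$

Take $\ell'\gg\ell$. Choose $t_0$ at which the solution is in $\mathcal U$, with $x_{3j}\ge\ell'$ and $|y_3-y_3(p)|\le1/(2\ell)$. While (4.1) holds, the solution stays in $\mathcal U$ by continuity. Hence $x_{3j}(t)\ge\ell'-O(1)+c(t-t_0)$. By (2.3), the height $y_3$ then changes by $O(\ell'^{-2})$. So (4.1) holds forever, and $y_3$ converges.

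Being connected, $\Omega$ lies in a single set $C(p')$. Every limit measure gives $\dot x_j$ the mean $v_j(p')$, so $x_j/t\to v_j(p')$. These limits are not all equal, since $x_{31}$ grows linearly. ∎

**Lemma 4.5.** *If $\Omega$ contains no escaping state, then* (b) *holds. Moreover, almost every ergodic component of any limit measure is carried either by finite states or by balanced states.*

*Proof.* Let $G=\sum_{j<k}\sqrt{1+x_{jk}^2}$. Its derivative $\dot G$ extends continuously to the states at infinity. By Proposition 2.2, ergodic measures on $\Omega$ are of three kinds. We compute the mean of $\dot G$ for each.

- *A measure on finite states.* The mean is zero, by Birkhoff's theorem and Poincaré recurrence.
- *A periodic pair and a far vortex.* The mean is $\pm2(v_3-v_1)$, with the plus sign if the far vortex is on the right. Since the state is not escaping, this is at most zero. It vanishes only for a balanced state.
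- *A fixed point with three infinitely distant vortices,* labeled $l,m,r$ from left to right. The mean is $2(v_r-v_l)$. Since the state is not escaping, $v_r\le\max(v_l,v_m)$ and $v_l\ge\min(v_m,v_r)$. If $v_r>v_l$, these would give $v_r\le v_m\le v_l$, which is absurd. So the mean is at most zero, and it vanishes only if $v_l=v_r$.

Thus $\dot G$ has nonpositive mean for every limit measure. As $G>0$, we get $G(t)/t\to0$, which is (b). Consequently the mean is zero for every limit measure, and hence for almost all of its ergodic components.

It remains to exclude a fixed point $p\in\Omega$ with $v_l=v_r\ne v_m$. Suppose that $v_m>v_r$; the other case is symmetric. Fix a large $\ell$, and follow the solution from times $t_n\to\infty$ at which it approaches $p$.

While $x_{rm}\ge\ell$ and the heights stay close to those at $p$, the gap $x_{rm}$ decreases and the gap $x_{ml}$ increases, at rates bounded below. By (2.3), the heights then change by $O(\ell^{-2})+o(1)$. So $x_{rm}$ reaches the value $\ell$. Letting $n\to\infty$, we obtain a state in $\Omega$ with vortex $l$ at $-\infty$, with $x_{rm}=\ell$, and with heights within $O(\ell^{-2})$ of those at $p$.

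For large $\ell$, the pair $m,r$ in this state falls under case 2 of Proposition 2.2. In the forward limit of the state, vortex $m$ is in front and all speeds are close to those at $p$. This limit belongs to $\Omega$ and is escaping, a contradiction. ∎

## 5. Typical motion of three identical vortices

From now on all $\gamma_j=1$.

**Theorem 5.1.** *Three identical vortices have asymptotic velocities for Lebesgue almost every initial configuration.*

Birkhoff's theorem will handle the solutions that spend a positive fraction of time close together. For the others we need to know that the energy and momentum determine the speed of a balanced state.

### 5.1. Speed of a leapfrogging pair

For $0<\kappa<1$ put $S(\theta)=\sqrt{1-\kappa^2\sin^2\theta}$ and
$$
E=\int_0^{\pi/2}S\,d\theta,\qquad B=\int_0^{\pi/2}\frac{\cos^2\theta}{S}\,d\theta,\qquad D=\int_0^{\pi/2}\frac{\sin^2\theta}{S}\,d\theta,\qquad \nu=\frac EB .
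$$
The function $\nu$ extends continuously by $\nu(1)=1$. We use the standard identities for complete elliptic integrals

$$
E=B+(1-\kappa^2)D,\quad\int_0^{\pi/2}\frac{d\theta}{S^{3}}=\frac{E}{1-\kappa^2},\quad E'=-\kappa D,\quad\kappa B'=D-B .\tag{5.1}
$$

The following formula is classical, cf. [12, 7]. We derive it in our normalization.

**Lemma 5.2.** *For two identical vortices, let $Y=y_1+y_2$ and define $\kappa>0$ by $e^{2K}=Y^2/\kappa$. The asymptotic velocities coincide exactly when $\kappa\le1$, and then they equal $\nu(\kappa)/Y$.*

*Proof.* The value $K_*$ corresponds to $\kappa=1$, where both free speeds equal $1/Y$. By Proposition 2.2, it remains to treat $\kappa<1$. By scaling we may take $Y=1$. With $x=x_1-x_2$ and $y=y_1-y_2$ we have
$$
\frac1{1-y^2}-\frac1{1+x^2}=\kappa,\qquad \dot x=-\frac{2y}{\kappa(1-y^2)^2},\qquad\frac{\dot x_1+\dot x_2}2=\frac1{1-y^2}+\frac1{1+x^2}.
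$$
Parametrize the orbit by $x=\sqrt{\kappa/(1-\kappa)}\cos\theta$ and $y=\sqrt{\kappa(1-\kappa)}\,\sin\theta/S$. Put $n=1-\kappa\sin^2\theta=(S^2-1+\kappa)/\kappa$. Then
$$
\dot\theta=\frac{2(1-\kappa)S^3}{\kappa n^2},\qquad\frac{\dot x_1+\dot x_2}2=\frac{S^2+1-\kappa}{n}.
$$
By (5.1),
$$
\int_0^{\pi/2}\frac{n^2}{S^3}\,d\theta=\frac{2B}{1+\kappa},\qquad\int_0^{\pi/2}\frac{(S^2+1-\kappa)\,n}{S^3}\,d\theta=\frac{2E}{1+\kappa}.
$$
The mean speed is the ratio of the second integral to the first. ∎

### 5.2. Uniqueness of the balanced speed

**Proposition 5.3.** *For three identical vortices, all balanced states with given $K$ and $P$ have the same speed.*

*Proof.* In a balanced state the pair has $\kappa\le1$ and $\nu/Y=1/(2y_3)$. Hence $P=(1+2\nu)y_3$, the common speed is $(1+2\nu)/(2P)$, and
$$
e^{2K}=\frac{2y_3Y^2}{\kappa}=8P^3\,\Phi(\kappa),\qquad\Phi=\frac{\nu^2}{\kappa(1+2\nu)^3}.
$$
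It suffices to show that $\Phi$ is strictly decreasing.

Put $k=\sqrt{1-\kappa^2}$ and $r=D/B$. By (5.1), $\nu=1+k^2r$ and $-\kappa\nu'=\kappa^2r+\nu(r-1)$. Therefore
$$
\kappa\frac{\Phi'}{\Phi}=-1+\frac{2(\nu-1)(-\kappa\nu')}{\nu(1+2\nu)},\qquad (\nu-1)(-\kappa\nu')=(\kappa^2+\nu)k^2r^2-\nu(\nu-1).
$$
So $\Phi'<0$ is equivalent to

$$
2\nu^2-\tfrac12\nu-(\kappa^2+\nu)k^2r^2>0.\tag{5.2}
$$

Since $1/S$ increases with $\theta$, we have $r\ge1$, and thus $\nu\ge1+k^2$. Concavity of the square root gives $S\ge\cos^2\theta+k\sin^2\theta$. Hence
$$
D\le\frac{\pi}{2\sqrt k\,(1+\sqrt k)}\le\frac{\pi}{4k^{3/4}} .
$$
As $B\ge\pi/4$, we obtain $k^2r^2\le\sqrt k$.

Thus the left side of (5.2) is at least $2\nu^2-\frac12\nu-(\kappa^2+\nu)\sqrt k$. This expression increases with $\nu$ for $\nu\ge1$. At $\nu=1+k^2$ it equals
$$
\tfrac32+\tfrac72k^2+2k^4-2\sqrt k .
$$
This is positive: for $k\le9/16$ we have $2\sqrt k\le3/2$, and for $k>9/16$ the first two terms already exceed $2$. ∎

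### 5.3. Almost sure existence

*Proof of Theorem 5.1.* The flow on configurations modulo horizontal translation is complete and preserves Lebesgue measure $m$. For each integer $\ell\ge1$, the open set $\mathcal B_\ell=\{y_j<\ell,\ |x_{jk}|<\ell\}$ has finite measure. By Birkhoff's theorem, the asymptotic fraction of time $\chi_\ell$ spent in $\mathcal B_\ell$ exists almost everywhere, and it is an invariant integrable function.

Let $X=(x_1+x_2+x_3)/3$. By Theorem 4.1, it is enough to prove that $X/t$ converges for almost every solution of type (b).

On the set $\{\chi_\ell>0\}$, the measure $\chi_\ell\,m$ is finite, invariant and equivalent to $m$. The function $\dot X$ is positive by (2.3), so its time average converges almost everywhere on this set. The limit is finite by Lemma 4.2.

Now take a solution of type (b) with $\chi_\ell=0$ for all $\ell$. Its limit measures give no mass to finite states. By Lemma 4.4, its limit set contains no escaping state. So by Lemma 4.5 the limit measures are carried by balanced states, and by Proposition 5.3 they all give $\dot X$ the same mean. Hence $X/t$ converges. ∎

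We end with some questions that remain open.

- Is the asymptotic velocity density unique for every nonnegative, bounded, compactly supported vorticity? Theorem 3.1 concerns point vortices. Transferring it to vortices of positive size would require control of their cores through infinitely many exchanges.
- Does Theorem 3.1 hold for all positive circulations? The natural route is to prove that the analogue of the integral (3.5) does not vanish.
- Does Theorem 5.1 hold for unequal circulations, or for $N\ge4$? Different groupings of the vortices may then have different balanced speeds, and one must control the solutions that alternate between them.
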